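\documentclass[pra,reprint,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Vd}{V_\mathrm{1D}}

\begin{document}

\title{Many--Body Dipolar--Induced Resonances for Bosons in a Quasi--1D Optical Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the Dipolar--Induced Resonance (DIR) shapes the ground state of quasi--one--dimensional bosons when every longitudinal band is retained. We first prove inequalities between the energies of $n$ dipoles. They show that each $n\geq3$ has its own resonance, strictly below the two--body one. We then consider $N$ atoms in $N$ wells. In the deep--lattice limit, the mass density wave previously predicted next to the DIR is absent for every even $N\geq4$. For all large enough $N$, the phase diagram consists of a Mott insulator and a single cluster, separated by one transition at a dipolar length $r^*\sim\Lambda l_\perp/N$, where $l_\perp$ is the transverse oscillator length and $\Lambda<13$ is given by a variational formula. In the thermodynamic limit, and at any lattice depth, the gas is stable exactly when its net contact interaction is not attractive. All results are derived analytically.
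\end{abstract}

\maketitle

\section*{Introduction}

Magnetic atoms in optical lattices now realize Hubbard models with sizeable interactions between different sites \cite{baier}, and the resulting crystals have been imaged site by site \cite{su}. In one dimension and with one boson per site, the Extended Bose--Hubbard Model (EBHM) predicts a superfluid, a Mott Insulator (MI), a Haldane insulator and a Mass Density Wave (MDW) \cite{dallatorre,rossini}. More recent calculations include correlated tunneling \cite{biedron,kraus} and the dipolar tail \cite{lacki}. They keep a single band, an approximation whose limits have been tested numerically on small systems \cite{hughes}.

Bartolo, Papoular, Barbiero, Menotti and Recati \cite{bartolo} showed that the Dipolar--Induced Resonance (DIR) of two side--by--side dipoles in a tube drives the on--site interaction through zero. They added a dimer band to the EBHM and diagonalized it for six atoms in six wells. In their phase diagram the MI extends up to the two--body resonance, a thin MDW domain appears next to it in deep lattices, and the gas collapses beyond it. Other studies of the DIR have refined the two--body problem \cite{guan,shi,toy}.

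For more than two particles, the closest result we know of is due to Pricoupenko and Petrov \cite{pricoupenko}. They found that, near the zero crossing of a weak potential, a repulsive tail typically generates a three--body attraction. Their expansion does not reach the DIR, where the potential is strong. Multibody on--site energies are also familiar for contact interactions \cite{johnson}, and trimers without dimers have been found numerically in a different 1D model \cite{schnurrenberger}.

In this article, we work with the continuum Hamiltonian from which the model of Ref.~\cite{bartolo} was derived. We use neither a band truncation nor perturbation theory in the dipolar strength. We prove that collapse is governed by a many--body resonance, which precedes the two--body one and moves to zero dipolar strength as $1/N$. We also prove that it removes the MDW from the deep--lattice phase diagram, and we identify what the atom--dimer model misses.

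We set $\hbar=m=l_\perp=1$, where $l_\perp$ is the transverse oscillator length, and we write $r=r^*/l_\perp$ for the dipolar length. In the transverse ground state, the interaction is \cite{sinha,deuretzbacher,bartolo}
\begin{align}
\Vd(x)&=-\gamma\,\delta(x)+r\,w(x),\qquad \gamma=\tfrac23 r-g_\mathrm{1D},\label{eq:V}\\
w(x)&=\tfrac12\int_0^\infty t^2e^{-t^2/2-t|x|}\,dt ,\label{eq:w}
\end{align}
where $g_\mathrm{1D}$ is the $s$--wave coupling. Evaluating the integral gives the usual expression $w=\sqrt{\pi/8}\,(1+x^2)e^{x^2/2}\mathrm{Erfc}(|x|/\sqrt2)-|x|/2$. Equation~(\ref{eq:w}) shows that $w$ is positive, decreases with $|x|$, and is at most $|x|^{-3}$. Its maximum is $w_0=\sqrt{\pi/8}$. As in Ref.~\cite{bartolo}, we take $g_\mathrm{1D}=0$ except where stated. Then $\Vd=rW$, with $W=w-\frac23\delta$.

\section{Few--body physics}

We consider $n$ bosons in a continuous external potential $\cU$ which is bounded below:
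\begin{equation}
H_n=\sum_{i=1}^n\Big[-\tfrac12\partial_i^2+\cU(x_i)\Big]+\sum_{i<j}\Vd(x_{ij}),
\end{equation}
with $x_{ij}=x_i-x_j$. The contact terms are understood as quadratic forms. They are bounded by an arbitrarily small multiple of the kinetic energy plus a constant. We call $\cE_n$ the bottom of the spectrum, with $\cE_0=0$. When $\cU$ is confining, the ground state on the full space $L^2(\mathbb R^n)$ is unique and positive, hence symmetric. Trial functions therefore need not be symmetrized.

\emph{Adding one atom.} Let $\gamma>0$. For every $\cU$ and every $n\geq1$,
\begin{equation}\label{eq:semi}
\cE_{n+1}-2\cE_n+\cE_{n-1}\leq r w_0 .
\end{equation}
If two dipoles bind in the free tube ($\cU=0$) with binding energy $B>0$, then for every $\cU$ and every $n\geq1$,
\begin{equation}\label{eq:concave}
\cE_{n+1}-2\cE_n+\cE_{n-1}\leq -B .
\end{equation}
Summing Eq.~(\ref{eq:concave}) twice gives
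\begin{equation}\label{eq:split}
\cE_{k+l}\leq\cE_k+\cE_l-kl\,B .
\end{equation}
Thus, beyond the free--tube DIR, every cluster is bound against every splitting, in a lattice of any depth. Concavity in $n$ is known for potentials whose Fourier transform is nonpositive \cite{carmona}. This does not cover $W$, whose integral is $+1/3$.

To prove these inequalities, we may assume that $\cU$ is confining. The general case follows by adding $\epsilon x^2$ and letting $\epsilon\to0$. We denote the last two coordinates of $H_{n+1}$ by $x,y$ and the other $n-1$ by $Y$. We remove one bond by setting $A=H_{n+1}-\Vd(x-y)$.

Following Ref.~\cite{hunter}, we factorize the ground state of $H_n$ as $\Phi(Y)\phi(x|Y)$, with $\int\phi^2dx=1$ for all $Y$. Since $\int\phi\nabla_Y\phi\,dx=0$, its energy is $\cE_n=\langle\Phi|H_{n-1}|\Phi\rangle+D$, where
\begin{equation*}
D=\int\Phi^2\Big[\langle\phi|k_Y|\phi\rangle+\tfrac12\int|\nabla_Y\phi|^2dx\Big]dY
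\end{equation*}
and $k_Y=-\frac12\partial_x^2+\cU(x)+\sum_j\Vd(x-Y_j)$. For the same reason, the normalized function $\Phi(Y)\phi(x|Y)\phi(y|Y)$ gives
\begin{equation}\label{eq:copy}
\langle A\rangle=\langle\Phi|H_{n-1}|\Phi\rangle+2D\leq2\cE_n-\cE_{n-1}.
\end{equation}
The missing bond costs at most $rw_0$, which proves Eq.~(\ref{eq:semi}).

For Eq.~(\ref{eq:concave}), let $\Psi$ be the ground state of $A$ and $\cA$ its energy. We first show that the distribution of the separation $z=x-y$,
\begin{equation*}
c(z)=\int\Psi(x,x-z,Y)^2\,dx\,dY ,
\end{equation*}
is maximal at $z=0$. The argument borrows the idea of Lieb's spin--reflection positivity \cite{lieb}.

Consider the closed cone of square--integrable functions which, for almost every $Y$, are kernels in $(x,y)$ of a positive semidefinite operator $M_Y$. We have $A=H_{n-1}+[k_Y(x)+k_Y(y)]$. The semigroup of the first term has a nonnegative kernel in $Y$. That of the second term maps $M_Y$ to $e^{-tk_Y}M_Ye^{-tk_Y}$. Both preserve the cone. By the Trotter formula for form sums \cite{kato}, so does $e^{-tA}$. Applying $e^{-t(A-\cA)}$ to a Gaussian and letting $t\to\infty$, we find that $\Psi$ belongs to the cone. Hence the Fourier transform of $c$ satisfies
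\begin{equation*}
\hat c(q)=\int\mathrm{Tr}\big[M_Y\,e^{iqx}M_Ye^{-iqx}\big]dY\geq0 .
\end{equation*}
The function $c$ is integrable, and it is continuous because $\Psi$ has finite kinetic energy. It follows that $c(z)\leq c(0)$.

Now let $f>0$ be the free--tube dimer, $-f''+\Vd f=-Bf$, and put $F=f^2$. We use $\Psi f(x-y)$ as a trial function for $H_{n+1}$. Since $A\Psi=\cA\Psi$, an integration by parts yields
\begin{equation}\label{eq:bond}
\cE_{n+1}-\cA\leq\frac{\int c\,(f'^2+\Vd f^2)}{\int cF}=-B+\frac{\int c\,F''}{2\int cF}.
\end{equation}
For $z\neq0$, we have $F''=2f'^2+2(rw+B)f^2>0$. At $z=0$, $F''$ has a delta peak which cancels the integral of this regular part. Therefore
\begin{equation*}
\int cF''=\int_{z\neq0}\big[c(z)-c(0)\big]F''(z)\,dz\leq0 .
\end{equation*}
Equation~(\ref{eq:copy}) gives $\cA\leq2\cE_n-\cE_{n-1}$, and Eq.~(\ref{eq:concave}) follows.

\emph{On--site energies.} In the rest of this section, we specialize to a harmonic well $\cU=\omega^2x^2/2$, with oscillator length $l_0$ and $\omega=(l_\perp/l_0)^2$. The on--site interaction energies are
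\begin{equation}
E_n(r)=\cE_n-n\omega/2,\qquad E_0=E_1=0 .
\end{equation}
The quantity $E_2$ is the exact value of the parameter $U_\mathrm{eff}$ of Ref.~\cite{bartolo}, and a Hubbard model replaces $E_n$ by $\binom n2E_2$. We claim that, for any $\omega>0$ and $\gamma>0$,
\begin{equation}\label{eq:pair}
E_2\leq0\quad\Longrightarrow\quad E_n<\binom n2E_2\quad\text{for all }n\geq3 .
\end{equation}

We write the relative two--body ground state as $e^{-\omega z^2/4}f(z)$, with a new even function $f>0$. For $z>0$ it obeys
\begin{equation}
(\rho f')'=\rho\,p f,\qquad \rho=e^{-\omega z^2/2},\quad p=rw-E_2 .
\end{equation}
Here $p>0$ and $p'<0$. If $f'$ were nonnegative somewhere, $\rho f'$ would exceed a positive constant further out, contradicting $\int\rho f^2<\infty$. Thus $f'<0$. Differentiating the equation gives
\begin{equation*}
(\rho f'')'=\rho\big[(\omega+p)f'+p'f\big]<0 .
\end{equation*}
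If $f''$ were nonpositive somewhere, $\rho f''$ would stay below a negative constant further out, and $f$ would become negative. Thus $f''>0$.

Consequently $F=f^2$ is decreasing and strictly convex for $z>0$, and
\begin{equation*}
F(z)=F(\infty)+\int_0^\infty(t-|z|)_+F''(t)\,dt .
\end{equation*}
As in P\'olya's criterion \cite{polya}, any real, integrable $g\neq0$ then satisfies
\begin{multline}\label{eq:polya}
\iint g(x)g(y)F(x-y)\,dx\,dy=F(\infty)\Big(\int g\Big)^2\\
+\int_0^\infty\! dt\,F''(t)\int da\,\Big(\int_a^{a+t}g\Big)^2>0 .
\end{multline}

We take the Jastrow trial function $\prod_ie^{-\omega x_i^2/2}\prod_{i<j}f(x_{ij})$. When $H_n$ acts on it, the two--body terms, including the delta functions, add up to $\binom n2E_2$. Only the standard three--body cross terms remain \cite{calogero}, so that
\begin{equation}\label{eq:jastrow}
E_n\leq\binom n2E_2-3\binom n3\Big\langle\frac{f'(x_{12})}{f(x_{12})}\,\frac{f'(x_{13})}{f(x_{13})}\Big\rangle .
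\end{equation}
Fix all coordinates except $x_2$ and $x_3$. Up to a positive factor, the remaining integral in Eq.~(\ref{eq:jastrow}) is Eq.~(\ref{eq:polya}) with
\begin{equation*}
g(x)=e^{-\omega x^2}(ff')(x_1-x)\prod_{l\geq4}F(x-x_l).
\end{equation*}
The average is therefore strictly positive, which proves Eq.~(\ref{eq:pair}).

\emph{The $n$--body resonances.} From here on, $g_\mathrm{1D}=0$ and $l_\perp<l_0$, i.e.\ $\omega<1$. We show that, for each $n\geq2$, there is a unique $r_n>0$ such that $E_n>0$ for $0<r<r_n$ and $E_n<0$ for $r>r_n$. The two--body DIR is $r_2$. These resonances obey
\begin{gather}
r_n<r_2\qquad(n\geq3),\label{eq:below}\\
2r_2\leq nr_n\leq(n+1)r_{n+1}\xrightarrow[n\to\infty]{}\Lambda,\label{eq:ladder}\\
\Lambda\leq\frac{\sqrt{2\pi}\,(1-\omega/4)^2}{1-4\pi/(9\sqrt3)}<12.93\,(1-\omega/4)^2 .\label{eq:Lambda}
\end{gather}
The constant $\Lambda$ is the unique positive zero of the Hartree energy
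\begin{equation}\label{eq:hartree}
e(\lambda)=\inf_{\|\varphi\|=1}\Big[\langle\varphi|h|\varphi\rangle+\frac\lambda2\big\langle\varphi^{\otimes2}\big|W\big|\varphi^{\otimes2}\big\rangle\Big],
\end{equation}
where $h=-\frac12\partial_x^2+\frac12\omega^2x^2-\frac12\omega$.

We use the Hall--Post decomposition \cite{hallpost,richard}. Apart from the center--of--mass excitation energy, $H_n-n\omega/2$ equals $\sum_{i<j}[\frac2nh_{ij}+rW(x_{ij})]$. Here $h_{ij}=-\partial_z^2+\omega^2z^2/4-\omega/2$ acts on $z=x_{ij}$. Hence
\begin{equation}
e_n(\lambda)\equiv\frac{E_n(\lambda/n)}{n-1}=\inf\Big\langle h_{12}+\frac\lambda2W(x_{12})\Big\rangle ,
\end{equation}
the infimum running over bosonic $n$--particle density matrices. Each $e_n$ is concave and vanishes at $\lambda=0$. Tracing out one particle shows that $e_n\leq e_{n+1}$.

The limit of $e_n$ is $e$, by the argument of Ref.~\cite{lnr}, Sec.~3, which we recall. Product states give $\lim e_n\leq e$. Conversely, the ground states have bounded $\langle h\rangle$ per particle, and $h$ has a compact resolvent. Along a subsequence, all their reduced density matrices thus converge in trace norm. The quantum de Finetti theorem (Ref.~\cite{lnr}, Theorem~2.1) states that such a limiting hierarchy is a mixture of product states $\varphi^{\otimes k}$. The form $h\otimes1+1\otimes h+\lambda W$ is closed and bounded below, hence lower semicontinuous, and this gives $\lim e_n\geq e$. By Dini's theorem, the convergence is locally uniform in $\lambda$.

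It remains to locate the zeros. The average of $W$ over a centered Gaussian of variance $\sigma^2$ is
\begin{equation*}
\overline W_\sigma=\frac{\cG(\sigma)-2/3}{\sqrt{2\pi}\,\sigma},\qquad \cG(\sigma)=\int w(z)e^{-z^2/2\sigma^2}dz .
\end{equation*}
The function $\cG$ is strictly increasing. For $\sigma<1$, Eq.~(\ref{eq:w}) yields
\begin{equation*}
\cG(\sigma)=\frac{\sigma\arccos\sigma}{(1-\sigma^2)^{3/2}}-\frac{\sigma^2}{1-\sigma^2},
\end{equation*}
so that $\cG(1)=2/3$ and $\cG(1/2)=4\pi/(9\sqrt3)-1/3$.

The slope of $e_2$ at $\lambda=0$ is $\overline W_\sigma/2$ with $\sigma=\omega^{-1/2}>1$, which is positive. All $e_n$, and $e$, are therefore positive for small $\lambda>0$. On the other hand, a Gaussian product state in which $x_{12}$ has variance $\sigma^2$ gives
\begin{equation}\label{eq:gauss}
e_n(\lambda)\leq e(\lambda)\leq\frac{(1-\omega\sigma^2)^2}{4\sigma^2}+\frac\lambda2\overline W_\sigma .
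\end{equation}
For $\sigma=1/2$, the right--hand side is negative when $\lambda$ exceeds the bound in Eq.~(\ref{eq:Lambda}). By concavity, each of these functions has exactly one positive zero, where it changes sign. The monotone convergence $e_n\to e$ gives Eq.~(\ref{eq:ladder}). Finally, Eq.~(\ref{eq:pair}) at $r=r_2$ gives Eq.~(\ref{eq:below}).

\emph{Large clusters.} Equation~(\ref{eq:ladder}) does not tell which cluster size has the lowest energy per atom. The following statement does. There is an $N_0$, depending only on $\omega$, such that for all $r>0$, $N\geq N_0$ and $2\leq n<N$,
\begin{equation}\label{eq:largest}
E_n(r)\leq0\quad\Longrightarrow\quad\frac{E_N(r)}N<\frac{E_n(r)}n .
\end{equation}

We need two bounds at strong coupling. Dropping $w$ and the trap leaves McGuire's Hamiltonian, whose ground--state energy is $-\gamma^2n(n^2-1)/24$ \cite{mcguire}. For an upper bound, we use the product of the orbitals
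\begin{equation}\label{eq:sech}
\varphi(x)=\sqrt{\beta/2}\;\mathrm{sech}(\beta x),\qquad\beta=\gamma(n-1)/2 ,
\end{equation}
whose kinetic and contact energies add up to $-\gamma^2n(n-1)^2/24$. Together,
\begin{equation}\label{eq:twosided}
\begin{aligned}
\frac{E_n}{n}&\geq-\frac{\gamma^2(n^2-1)}{24}-\frac\omega2,\\
\frac{E_n}{n}&\leq-\frac{\gamma^2(n-1)^2}{24}+\frac{nrw_0}{2}+\frac{\pi^2\omega^2}{24\beta^2}.
\end{aligned}
\end{equation}
Since $\gamma=2r/3$, this shows that
\begin{equation}\label{eq:strong}
\frac{E_n}n=-\frac{(nr)^2}{54}\,[1+o(1)]
\end{equation}
whenever both $n$ and $nr$ tend to infinity.

Let $\mu_n=E_{n+1}-E_n$. We first show that there is an $n_0$ such that
\begin{equation}\label{eq:step}
n\geq n_0,\ \ E_n\leq0\quad\Longrightarrow\quad\mu_n<E_n/n .
\end{equation}
Equation~(\ref{eq:semi}) gives $\mu_n\leq\mu_{n-j}+jrw_0$. Averaging over $j=1,\dots,k$, we obtain
\begin{equation}\label{eq:mu}
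\mu_n\leq\frac{E_n-E_{n-k}}k+\frac{(k+1)rw_0}2 .
\end{equation}
Suppose that Eq.~(\ref{eq:step}) fails along a sequence of pairs $(n,r)$ with $n\to\infty$. Since $r\geq r_n$, we may assume that $nr\to\lambda\in[\Lambda,\infty]$.

If $\lambda$ is finite, we choose $k=\lfloor\theta n\rfloor$ with $0<\theta<1$. The locally uniform convergence of $e_n$ turns Eq.~(\ref{eq:mu}) into
\begin{multline*}
\limsup\Big(\mu_n-\frac{E_n}n\Big)\\
\leq\frac{1-\theta}\theta\Big[e(\lambda)-e\big((1-\theta)\lambda\big)\Big]+\frac{\theta\lambda w_0}2 .
\end{multline*}
As $\theta\to0$, the right--hand side tends to $\lambda$ times the left derivative of $e$ at $\lambda$. By concavity, this derivative is at most $-2e(\Lambda/2)/\Lambda<0$. This is a contradiction.

If $\lambda=\infty$, we choose $k=\lfloor n/2\rfloor$. Equations~(\ref{eq:strong}) and (\ref{eq:mu}) give $\mu_n\leq-\frac74(nr)^2[1+o(1)]/54$. This is again smaller than $E_n/n$, so Eq.~(\ref{eq:step}) is established.

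The inequality $\mu_n<E_n/n$ is equivalent to $E_{n+1}/(n+1)<E_n/n$. Iterating it proves Eq.~(\ref{eq:largest}) for $n\geq n_0$. If instead $2\leq n<n_0$ and $E_n\leq0$, then $r\geq2r_2/n_0$ by Eq.~(\ref{eq:ladder}), and $E_n/n\geq-(n_0r)^2/54-\omega/2$ by Eq.~(\ref{eq:twosided}). Equation~(\ref{eq:strong}) for $E_N$ holds uniformly in $r\geq2r_2/n_0$ as $N\to\infty$. Hence Eq.~(\ref{eq:largest}) also holds for these $n$ once $N$ is large enough.

\section{Many--body physics}

We now place $N\geq2$ bosons on a ring of $N$ wells with spacing $d$. The interaction is periodized, and
\begin{equation}
\cU(x)=\frac{\omega^2d^2}{2\pi^2}\sin^2\frac{\pi x}d .
\end{equation}
The lattice depth in recoil units is $s=(d/\pi l_0)^4$. As in Ref.~\cite{bartolo}, we vary $s$ at fixed $l_\perp/l_0<1$. The deep--lattice limit $s\to\infty$ is then the limit of a small ratio $V/U$ of nearest--neighbor to on--site interactions. This is the regime where the MDW was predicted.

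Measuring the number of atoms in each cell yields a pattern $\nu=(\nu_1,\dots,\nu_N)$, with a probability $P(\nu)$ in the exact ground state. The MI pattern is $(1,\dots,1)$, the MDW patterns are $(2,0,2,0,\dots)$ and its translate, and a collapsed pattern has all $N$ atoms in one cell. We set $r_c(N)=\min_{2\leq n\leq N}r_n$.

\emph{Phase diagram.} The following statements hold as $s\to\infty$.

\textit{(i)} For every $N$, the probability of the MI pattern tends to $1$ if $0<r<r_c(N)$, and to $0$ if $r>r_c(N)$. The boundary satisfies
\begin{equation}\label{eq:rc}
\frac{2r_2}N\leq r_c(N)\leq\frac\Lambda N ,
\end{equation}
and $r_c(N)<r_2$ for $N\geq3$.

\textit{(ii)} For every $N\geq3$, the total probability of the patterns whose largest occupation is $2$ tends to $0$, uniformly for $r$ in compact subsets of $(0,\infty)$. In particular, no MDW window remains for any even $N\geq4$, however narrow.

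\textit{(iii)} For $N\geq N_0$, we have $r_c(N)=r_N$, and the probability of collapse tends to $1$ for every $r>r_N$. There are exactly two phases, and the transition between them occurs at
\begin{equation}
r^*=\frac{\Lambda\,l_\perp}N\,[1+o(1)]\qquad(N\to\infty).
\end{equation}

\textit{(iv)} For every $N$, the probability of collapse tends to $1$ whenever two dipoles bind in the free tube.

To derive these statements, we first reduce the lattice problem to the on--site energies, by a standard harmonic approximation \cite{simon}. Let $E[\nu]=\sum_jE_{\nu_j}(r)$. We show that
\begin{equation}\label{eq:reduce}
\sum_\nu P(\nu)\Big(E[\nu]-\min_{\nu'}E[\nu']\Big)\longrightarrow0
\end{equation}
as $d\to\infty$, even if $r$ varies with $d$ and converges to a finite limit.

For an upper bound on the energy, we put a compactly supported approximation of the $\nu_j$--body harmonic ground state in each well $j$. We have $\cU\leq\omega^2x^2/2$ around each minimum, and the interaction between different wells tends to zero. Hence
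\begin{equation*}
\limsup\cE_N\leq N\omega/2+\min_\nu E[\nu].
\end{equation*}

For a lower bound, we split configuration space according to the cell occupied by each atom. The contact term acts only within a cell. We discard the tail $rw\geq0$ between different cells, as well as its periodic images. This gives
\begin{equation*}
\cE_N\geq\sum_\nu P(\nu)\sum_j\cE^\mathrm{cell}_{\nu_j},
\end{equation*}
where $\cE_n^\mathrm{cell}$ is the $n$--body ground--state energy in one cell with Neumann boundary conditions.

In the cell, $\cU\geq2\omega^2x^2/\pi^2$. The contact terms are bounded by half the kinetic energy plus a constant independent of $d\geq1$. The Neumann ground states thus have bounded kinetic energy and bounded second moments. A subsequence converges in $L^2$, and weakly in $H^1$ on bounded sets, to a normalized function. The contact terms converge as well: on bounded sets this follows from the compactness of the trace, and elsewhere they are controlled by the one--dimensional inequality $|u(x)|^2\leq\epsilon\|u'\|^2+C_\epsilon\|u\|^2$ on unit intervals. All other terms are nonnegative, and $\cU\to\omega^2x^2/2$ locally uniformly. Lower semicontinuity yields $\liminf\cE_n^\mathrm{cell}\geq E_n+n\omega/2$. Comparing the two bounds proves Eq.~(\ref{eq:reduce}).

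Hence only patterns which minimize $E[\nu]$ keep a nonzero probability. If a set of patterns contains no minimizer for any $r$ in a compact range, its probability vanishes uniformly on that range. The four statements now follow.

For \textit{(i)}, the MI has $E[\nu]=0$. Every other pattern has a positive energy if $r<r_c(N)$, and some pattern has a negative energy if $r>r_c(N)$. The bounds follow from Eqs.~(\ref{eq:below}) and (\ref{eq:ladder}).

For \textit{(ii)}, a pattern with $j\geq1$ doubly occupied wells, and no larger cluster, has the energy $jE_2$. If $E_2>0$, the MI is lower. If $E_2\leq0$, Eq.~(\ref{eq:pair}) gives $E_N<\binom N2E_2\leq jE_2$, so the collapsed patterns are lower.

For \textit{(iii)}, suppose first that $0<r\leq r_N$. Then $E_N\geq0$, and Eq.~(\ref{eq:largest}) forces $E_n>0$ for $2\leq n<N$. Thus $r_c(N)=r_N$. If $r>r_N$, then $E_N<0$, and Eq.~(\ref{eq:largest}) gives $E_n>nE_N/N$ for all $1\leq n<N$. Summing over the wells shows that only the collapsed patterns are minimizers.

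For \textit{(iv)}, Eq.~(\ref{eq:split}) shows that merging any two occupied wells lowers $E[\nu]$.

\emph{Comparison with the atom--dimer model.} For six atoms and $l_\perp/l_0=0.4$, Ref.~\cite{bartolo} places the end of the MI at $r^*/l_0=0.90$. Equations~(\ref{eq:Lambda}) and (\ref{eq:rc}) show that it ends below $r^*/l_0=0.80$. A more accurate two--body calculation cannot repair the discrepancy, since $r_c(6)$ lies strictly below the exact value of $r_2$.

The reason can be read off the on--site part of the atom--dimer Hamiltonian. Let $a$ and $b$ annihilate an atom and a dimer, let $\Omega$ be their conversion amplitude, and let $\Delta_0$ be the dimer energy relative to two free atoms. For $U>0$, we can complete the square:
\begin{multline}
\tfrac U2a^{\dagger2}a^2+\Delta_0b^\dagger b+\Omega\,(b^\dagger a^2+\mathrm{h.c.})\\
=\tfrac U2Q^\dagger Q+\Big(\Delta_0-\frac{2\Omega^2}U\Big)b^\dagger b ,
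\end{multline}
with $Q=a^2+2\Omega b/U$. The operator $Q$ maps the sector with $n\geq2$ atoms, of dimension $\lfloor n/2\rfloor+1$, to a sector of dimension $\lfloor n/2\rfloor$. It therefore has a null vector in each such sector. No nonzero state in these sectors is annihilated by both $Q$ and $b$. Hence every on--site energy with $n\geq2$ has the sign of $\Delta_0-2\Omega^2/U$.

In that model, all $n$--body resonances coincide with the two--body one. The MDW can then appear just below it, where $0<U_\mathrm{eff}<2V$. In the continuum, the resonances are split according to Eqs.~(\ref{eq:below}) and (\ref{eq:ladder}), and larger clusters are already bound at that point.

\emph{Thermodynamic limit.} We finally fix $d$ and the lattice depth, allow any $g_\mathrm{1D}$, and let $N\to\infty$. If $\gamma\leq0$, the gas is stable, with $0\leq\cE_N\leq CN$. Indeed, all terms of $H_N$ are nonnegative, and confining each atom to its own cell costs a bounded energy per atom. If $\gamma>0$, then for any fixed $\ell>0$,
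\begin{equation}\label{eq:thermo}
\cE_N=-\frac{\gamma^2N^3}{24}+O(N^2),\qquad \mathrm{Prob}\big(|x_{12}|>2\ell\big)=O(N^{-1}),
\end{equation}
where distances are measured along the ring. The collapse boundary is therefore exactly $g_\mathrm{1D}=2r/3$, whatever the depth. For $g_\mathrm{1D}=0$, the gas collapses at every $r>0$.

The argument is a localized version of McGuire's \cite{mcguire}. Let $\chi$ be the odd periodic function equal to $(1-x/\ell)_+$ for $0<x\leq Nd/2$, so that $\chi'=2\delta-\ell^{-1}\mathbf 1_{|x|<\ell}$. We put $\chi_{ij}=\chi(x_{ij})$ and $X_i=\frac\gamma2\sum_{j\neq i}\chi_{ij}$. Expanding $\sum_i\int|\partial_i\psi+X_i\psi|^2\geq0$ and using $\cU,w\geq0$, we get
\begin{equation*}
H_N\geq-\frac12\sum_iX_i^2-\frac\gamma{2\ell}\binom N2 .
\end{equation*}
In $\frac12\sum_iX_i^2$, each pair of atoms contributes at most $\gamma^2/4$. Each triple contributes
\begin{equation*}
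-\frac{\gamma^2}4\big(\chi_{ij}\chi_{jk}+\chi_{jk}\chi_{ki}+\chi_{ki}\chi_{ij}\big).
\end{equation*}
This is at most $\gamma^2/4$, because the bracket is multilinear and is at least $-1$ on the corners of $[-1,1]^3$. It vanishes unless all three distances are at most $2\ell$. If $T$ counts the triples with this property, then
\begin{equation*}
\cE_N\geq-\frac{\gamma^2}4\langle T\rangle-O(N^2),\qquad T\leq\binom N3 .
\end{equation*}
Restricting the orbital (\ref{eq:sech}) to the ring causes only exponentially small errors, and gives $\cE_N\leq-\gamma^2N^3/24+O(N^2)$. The two bounds yield the energy in Eq.~(\ref{eq:thermo}). They also force $\langle T\rangle=\binom N3-O(N^2)$, which yields the probability estimate.

\section{Outlook}

Three limitations should be kept in mind. First, our proof gives no value for $N_0$. For $N<N_0$, it does not exclude partly collapsed states, containing clusters of three or more atoms, between $r_c(N)$ and the free--tube DIR. We expect Eq.~(\ref{eq:largest}) to hold for all $N$, but we have not proved it. Second, statements \textit{(i)--(iv)} concern the limit $s\to\infty$ at fixed $N$, and they do not locate the superfluid boundary. Only Eqs.~(\ref{eq:semi})--(\ref{eq:split}) and the thermodynamic limit apply at any depth. Third, we have used the single transverse mode of Eq.~(\ref{eq:V}), as in Ref.~\cite{bartolo}. Excited transverse modes shift the resonances \cite{guan,shi}, and they will modify the structure of clusters smaller than $l_\perp$.

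Our results concern the ground state. A Mott insulator prepared at small $r$ may well be long--lived above $r_c(N)$, since its decay requires many atoms to gather in one well. By contrast, a pair at the two--body resonance already gains energy by capturing one more atom. It would be interesting to compare these two lifetimes. The splitting of the resonances could be probed directly by spectroscopy of wells containing two and three atoms, where Eq.~(\ref{eq:pair}) predicts a strictly negative three--body shift at the point where the two--body shift vanishes.

\begin{thebibliography}{99}
\bibitem{baier} S. Baier \emph{et al.}, Science \textbf{352}, 201 (2016).
\bibitem{su} L. Su \emph{et al.}, Nature \textbf{622}, 724 (2023).
\bibitem{dallatorre} E. G. Dalla Torre, E. Berg, and E. Altman, Phys. Rev. Lett. \textbf{97}, 260401 (2006).
\bibitem{rossini} D. Rossini and R. Fazio, New J. Phys. \textbf{14}, 065012 (2012).
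\bibitem{biedron} K. Biedro\'n, M. \L\k{a}cki, and J. Zakrzewski, arXiv:1802.08104.
\bibitem{kraus} R. Kraus, T. Chanda, J. Zakrzewski, and G. Morigi, Phys. Rev. B \textbf{106}, 035144 (2022).
\bibitem{lacki} M. \L\k{a}cki, H. Korbmacher, G. A. Dom\'inguez-Castro, J. Zakrzewski, and L. Santos, arXiv:2311.14606.
\bibitem{hughes} M. Hughes, A. U. J. Lode, D. Jaksch, and P. Molignini, arXiv:2211.09821.
\bibitem{bartolo} N. Bartolo, D. J. Papoular, L. Barbiero, C. Menotti, and A. Recati, arXiv:1303.3130.
\bibitem{guan} L. Guan, X. Cui, R. Qi, and H. Zhai, arXiv:1307.0899.
\bibitem{shi} T. Shi and S. Yi, arXiv:1309.4954.
\bibitem{toy} N. Bartolo, D. J. Papoular, A. Recati, and C. Menotti, arXiv:1410.2483.
\bibitem{pricoupenko} A. Pricoupenko and D. S. Petrov, arXiv:2012.10429.
\bibitem{johnson} P. R. Johnson, E. Tiesinga, J. V. Porto, and C. J. Williams, New J. Phys. \textbf{11}, 093022 (2009).
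\bibitem{schnurrenberger} T. Schnurrenberger, L. Happ, and M. A. Efremov, arXiv:2405.14865.
\bibitem{sinha} S. Sinha and L. Santos, Phys. Rev. Lett. \textbf{99}, 140406 (2007).
\bibitem{deuretzbacher} F. Deuretzbacher, J. C. Cremon, and S. M. Reimann, Phys. Rev. A \textbf{81}, 063616 (2010); erratum \textbf{87}, 039903 (2013).
\bibitem{carmona} In that case, $-\cE_n$ is the $n$th moment Lyapunov exponent for diffusion in a Gaussian random potential, and it is convex in $n$ by H\"older's inequality. See R. A. Carmona and S. A. Molchanov, Mem. Amer. Math. Soc. \textbf{108}, No.~518 (1994).
\bibitem{hunter} G. Hunter, Int. J. Quantum Chem. \textbf{9}, 237 (1975).
\bibitem{lieb} E. H. Lieb, Phys. Rev. Lett. \textbf{62}, 1201 (1989).
\bibitem{kato} T. Kato, in \emph{Topics in Functional Analysis} (Academic Press, New York, 1978), p.~185.
\bibitem{polya} G. P\'olya, in \emph{Proceedings of the Berkeley Symposium on Mathematical Statistics and Probability} (University of California Press, Berkeley, 1949), p.~115.
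\bibitem{calogero} F. Calogero and C. Marchioro, J. Math. Phys. \textbf{14}, 182 (1973).
\bibitem{hallpost} R. L. Hall and H. R. Post, Proc. Phys. Soc. \textbf{90}, 381 (1967).
\bibitem{richard} J.-M. Richard and S. Fleck, Phys. Rev. Lett. \textbf{73}, 1464 (1994), where the monotonicity of $n$ times the critical coupling is derived for binding in free space.
\bibitem{lnr} M. Lewin, P. T. Nam, and N. Rougerie, Adv. Math. \textbf{254}, 570 (2014); arXiv:1303.0981.
\bibitem{mcguire} J. B. McGuire, J. Math. Phys. \textbf{5}, 622 (1964).
\bibitem{simon} B. Simon, Ann. Inst. Henri Poincar\'e A \textbf{38}, 295 (1983).
\end{thebibliography}

\end{document}
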